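\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\sg}{\bm\sigma\!\cdot\!}
\begin{document}

\title{Endpoint Double Logarithms in $B_c$ Production\\
by Heavy Quark Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum to all orders in $\alpha_s$ the double logarithms of $1-z$ in the
functions for $\bar b$ fragmentation into $S$-wave $B_c$ mesons, which have
so far been known through next-to-leading order. We give closed formulas for
the $B_c$ and for each polarization of the $B_c^*$, with the full dependence
on color and on $m_c/m_b$. Soft gluons supply only about half of the first
double logarithm, and a soft charm quark supplies the rest. The formulas give
the leading behavior of the $1S$ and $2S$ fragmentation rates at hadron
colliders when the transverse momentum spectrum is steep.
\end{abstract}
\maketitle

\section{Introduction}

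The $B_c$ mesons are the only mesons built from two different heavy flavors.
To make one, a collision has to create both a $b\bar b$ and a $c\bar c$ pair,
so the rate can be computed in perturbative QCD up to the wave function at
the origin. The ground state was found at the Tevatron \cite{cdf}, and the
family is now studied at the LHC. Its production at very large transverse
momentum is a clean test of heavy quark fragmentation.

Cheung \cite{cheung} computed this rate for the $1S$ and $2S$ states by
folding the $\bar b$ cross section with lowest order fragmentation functions.
The steeper the $\bar b$ spectrum, the more the folding favors momentum
fractions $z$ near 1. In that region each further power of $\alpha_s$ comes
with two powers of $\ln(1-z)$, and no fixed order is adequate. Our aim is to
sum these terms. We derive the sum in Sec.~II. In Sec.~III we state the
fragmentation functions, test the calculation against published loop results,
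and apply it to hadron colliders. Section~IV contains our conclusions.

\section{Heavy Quark Fragmentation}

The lowest order functions were obtained in Refs.~\cite{cc,bcy}. Later work
added polarization and orbital excitations \cite{pol}, relativistic
corrections \cite{rel}, and the complete $\alpha_s^4$ cross section
\cite{full}. The highest order available for $\bar b\to B_c^{(*)}$ is the
numerical next-to-leading order (NLO) calculation of Ref.~\cite{nlo}.
Threshold double logarithms have been summed for gluon fragmentation into
quarkonium \cite{chung}, where they are due to soft gluons. A factorization
formula for the quark distribution of a meson near its endpoint was given in
Ref.~\cite{jmy}, which left the double logarithms aside. We know of no
resummation of them for $\bar b\to B_c$.

We use the method of strongly ordered momenta \cite{sudakov,gglf}. The work
closest to ours is that of Bell {\it et al.}, who found a ladder of soft
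quarks dressed by soft gluons in the exclusive decay $B_c\to\eta_c$
\cite{bell1}, checked it through three loops \cite{bell2}, and solved their
equations \cite{bell3}. We take from them the idea of an on-shell spectator
ladder in light-cone gauge, and the functions $G$ and $\dot G$ below are
equivalent to theirs. Fragmentation requires in addition the dependence on
the transverse momentum of the unobserved quark, a light-like Wilson line, the
sum over real radiation, and the vector states. That a form factor should
control the endpoint of an inclusive distribution is an idea of Drell, Yan
and West \cite{dyw}.

The $\bar b$ fragmentation contribution to the production of a state $H$ is
\begin{equation}
\label{fact}
\frac{d\sigma_H}{dp_T}=\int_0^1\frac{dz}{z}\,D_H(z,\mu)\,
\frac{d\hat\sigma_{\bar b}}{dp_T}(p_T/z,\mu)\,.
\end{equation}
We write $H=P$ for the $B_c$, and $H=\parallel,\perp$ for the longitudinal
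and for each transverse state of the $B_c^*$. Let $m=m_c$, $r=m/(m_b+m)$ and
$\bar r=1-r$. As $z\to1$ the lowest order functions \cite{bcy,nlo} become
\begin{align}
\label{lo}
D^{(0)}_{B_c}&={\cal N}(1-z)^2(5+6r+2r^2)\,,&
{\cal N}&=\frac{2\alpha_s^2|R(0)|^2}{27\pi m^3r^3}\,,\\
D^{(0)}_{B_c^*}&={\cal N}(1-z)^2(15-2r+2r^2)\,.\nonumber
\end{align}
(The factor $(1-z)^6$ in the preprint of Ref.~\cite{cheung} should read
$(1-z)^2$.) We define
\begin{equation}
\begin{gathered}
a=\frac{\alpha_sC_F}{2\pi}\,,\qquad L=\ln\frac{r}{1-z}\,,\qquad
\lambda=\ln\frac{\mu^2}{m^2}\,,\\
t=aL^2\,,\qquad \kappa=1-\frac{C_A}{2C_F}=-\frac18\,.
\end{gathered}
\end{equation}
We keep all corrections $a^nL^j\lambda^{2n-j}$ to Eq.~(\ref{lo}), at fixed
$r$ and at leading order in the relative velocity of the bound quarks.

{\it Lowest order.} We treat the charge conjugate process
$b\to(b\bar c)+c$, using the operator definition of Ref.~\cite{cs}. In the
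gauge $A^+=0$ its Wilson line drops out. We write $k^2=k^+k^--{\bf k}^2$, and
give the meson unit plus momentum and no transverse momentum. The unobserved
partons then carry a total plus momentum $x=(1-z)/z\simeq1-z$.

The dynamical part of a quark field is a two-component spinor \cite{bks}. Let
$\Sigma(k)=\sg{\bf k}+m\sigma_3$, with $m_b$ in place of $m$ on the $b$ line.
The quark Lagrangian is
$\psi^\dagger[iD^--\Sigma(iD)(i\partial^+)^{-1}\Sigma(iD)]\psi$, where
$iD=i\partial+gA$. The propagator is $ik^+/(k^2-m^2)$, and the one-gluon
vertex for $k\to k'$ is $igV$, with
\begin{equation}
\label{vertex}
V=A^--\frac{\Sigma(k')\,\sg{\bf A}}{k'^+}-\frac{\sg{\bf A}\,\Sigma(k)}{k^+}\,.
\end{equation}
There is also a seagull vertex $-ig^2(\sg{\bf A}')(\sg{\bf A})/k^+$, where
$k^+$ belongs to the instantaneous quark. The meson is a matrix $\Gamma$,
with the $c$ line on its left and the $b$ line on its right. It equals
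$\sigma_3$, $1$ and $\sigma_{1,2}$ for $H=P,\parallel,\perp$.

Suppose that the $c$ line goes from $k$ to $p$, both on shell, by absorbing a
gluon $q=p-k$. Let $p^+=x$ and $k^+=y$, with $x\ll|y|$ and $p^-\gg|k^-|$.
Then $q^2\simeq-yp^-$, and by Eq.~(\ref{vertex}) the current has $j^+=2$ and
$j^i\simeq\Sigma(p)\sigma^i/x$. It produces the field $g\epsilon/q^2$, where
$\epsilon^\nu=j^\nu-j^+q^\nu/q^+$. Eliminating $j^-$ by $j\cdot q=0$ and
using $p^-=\Sigma(p)^2/x$, we find
\begin{equation}
\label{field}
\epsilon^i=\frac{\Sigma(p)}{x}\,\sigma^i\,,\qquad
\epsilon^-=\frac{2\Sigma(p)}{xy}\left[\sg({\bf p}+{\bf k})+2m\sigma_3\right].
\end{equation}

At lowest order $-k$ is the momentum of the bound $\bar c$, so $y=-r$ and
${\bf k}=0$. The $b$ propagator is $i/p^-$. The $b$ vertex in the field
(\ref{field}) is $V=-(2/r)\Sigma(p)B_0(p)/x$, where
\begin{equation}
B_0(p)=(\sg{\bf p}+2m\sigma_3)\Gamma
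+\frac r2\,\sigma^i\Gamma\,(m\sigma_3\sigma^i+\sigma^i\sg{\bf p})\,.
\end{equation}
Up to a constant, the amplitude is therefore
\begin{equation}
\label{amp}
{\cal A}(p)=\frac{\Sigma(p)\,B(p)}{x\,(p^-)^2}\,,\qquad
B(p)=(X\,\sg{\bf p}+Y\,m\sigma_3)\,\Gamma\,,
\end{equation}
with $X$ and $Y$ equal to
\begin{equation}
\label{born}
(X_0,Y_0)=(1+r,\,2+r)\,,\quad(1+r,\,2-r)\,,\quad(1,\,2)
\qquad\text{for }H=P,\parallel,\perp.
\end{equation}
We shall see that the form (\ref{amp}) persists in higher orders. It gives
\begin{equation}
\label{square}
D_H\propto\int d^2{\bf p}\;{\rm tr}\,{\cal A}^\dagger{\cal A}
\propto x^2\!\int d{\bf p}^2\,
\frac{X^2{\bf p}^2+Y^2m^2}{({\bf p}^2+m^2)^3}\propto x^2(X^2+Y^2)\,.
\end{equation}
With Eq.~(\ref{born}) this reproduces both polynomials in Eq.~(\ref{lo}) and
fixes the constant to be ${\cal N}$. The integral is dominated by
${\bf p}^2\sim m^2$, so logarithms of ${\bf p}^2/m^2$ in $X$ and $Y$ can be
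dropped in it.

{\it Soft quarks.} Now let $k$ be a loop momentum on the $c$ line. A double
logarithm arises if this line is on shell and the integrand behaves as
$dy\,dk^-/(yk^-)$ for $x\ll|y|\ll r$ and $|k^-|\ll p^-$. The two signs of $y$
contribute equally, and
\begin{equation}
\int\frac{d^4k}{(2\pi)^4}\,\frac{i}{k^2-m^2}\;\to\;
\frac{1}{16\pi^2}\int_{y>0}dy\,dk^-\,\theta(yk^--m^2)\,\langle\,\cdots\rangle\,,
\end{equation}
where the brackets average over the azimuth of ${\bf k}$.

The gluon $q=p-k$ must end somewhere on the lower order amplitude
${\cal A}(k)$. Suppose first that it is the earliest gluon to leave the $b$
line. Only $\epsilon^-$ contributes to that vertex, since the other terms are
smaller by a power of $y$. Equations~(\ref{field}) and (\ref{amp}) give
\begin{equation}
\label{rung}
\delta B(p)=a\int\frac{dy}{y}\,\frac{dk^-}{k^-}\,
\frac{\left\langle[\sg({\bf p}+{\bf k})+2m\sigma_3]\,\Sigma(k)B(k)\right\rangle}
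{{\bf k}^2+m^2}\,.
\end{equation}
For ${\bf k}^2\gg m^2$ the last fraction equals
\begin{equation}
\label{avg}
\left[X\,\sg{\bf p}+(X+Y)\,m\sigma_3\right]\Gamma\,.
\end{equation}
This rung of the ladder thus preserves $X$ and adds $X$ to $Y$.

The amplitude ${\cal A}(k)$ has two propagators proportional to $1/k^-$, one
for the $b$ quark and one for a gluon. If $q$ ends anywhere else, the large
momentum $p^-$ runs through at least one of them. If it runs through both,
there is no logarithm of $k^-$. If it runs through one, the graph is smaller
by $k^-/p^-$, unless the two gluons leave the $b$ line through an
instantaneous interaction. There are three such interactions: the two
orderings of the seagull, and an instantaneous gluon.

We evaluate them first when ${\cal A}(k)$ is the lowest order amplitude. Let
$\epsilon_1t^a$ be the field of the gluon $q$, and $\epsilon_2t^b$ that of
the lowest order gluon. The constraint
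$(\partial^+)^2A^-=2D^i\partial^+A^i$ gives the instantaneous field
$A^-=-(2g/r)\,\epsilon_1^i\epsilon_2^i\,[t^a,t^b]$. Together with the rung
above, and without their common factors, the graphs add up to
\begin{equation}
\label{four}
\frac{\epsilon_1^-V_2}{k^-}
+\epsilon_1^i\epsilon_2^j\left[\sigma^j\sigma^i
+\frac{\kappa}{\bar r}\,\sigma^i\sigma^j
-\frac{C_A}{rC_F}\,\delta^{ij}\right].
\end{equation}
Here $V_2=-(2/r)\Sigma(k)B_0(k)/y$, and the bracket stands to the right of
$\Gamma$. The azimuthal averages are
\begin{align}
\langle\epsilon_1^-V_2/k^-\rangle&=-\frac4r\,\frac{\Sigma(p)}{xy}
\left[X_0\,\sg{\bf p}+(X_0+Y_0)\,m\sigma_3\right]\Gamma\,,\nonumber\\
\langle\epsilon_1^i\epsilon_2^j\rangle&=\frac{\Sigma(p)}{xy}\;
m\,\sigma^i\sigma_3\sigma^j\,\Gamma\,.
\end{align}
The Pauli algebra gives
\begin{align}
\sigma^i\sigma_3\sigma^j\Gamma\sigma^j\sigma^i&=-4\sigma_3\Gamma
\ \ (P,\parallel)\,,\qquad 0\ \ (\perp)\,,\nonumber\\
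\sigma^i\sigma_3\sigma^j\Gamma\sigma^i\sigma^j&=0
\ \ (P,\parallel)\,,\qquad -4\sigma_3\Gamma\ \ (\perp)\,,\\
\sigma^i\sigma_3\sigma^i\Gamma&=-2\sigma_3\Gamma\,.\nonumber
\end{align}
The seagulls therefore add $r$ to $Y$ for $H=P,\parallel$, and
$\kappa r/\bar r$ for $H=\perp$. The instantaneous gluon adds
$-C_A/2C_F=\kappa-1$ in all cases. After one rung we have $X_1=X_0$ and
\begin{equation}
\label{y1}
Y_1=2+3r+\kappa\,,\quad 2+r+\kappa\,,\quad 2+\kappa/\bar r
\qquad\text{for }H=P,\parallel,\perp.
\end{equation}

For each further rung, the second gluon belongs to the previous loop $k'$,
and $r$ in Eq.~(\ref{four}) is replaced by $-k'^+$. The seagulls lack the
factor $1/k'^+$ and lose a logarithm. The instantaneous gluon remains. Since
$\langle\Sigma(k')B(k')\rangle\simeq{\bf k}'^2X\Gamma$, it acts on $X\Gamma$
in place of $\Gamma$, and adds $(\kappa-1)X$ to $Y$. Combining this with
Eq.~(\ref{avg}), we obtain the coefficients of the $n$-rung ladder,
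\begin{equation}
\label{yn}
X_n=X_0\,,\qquad Y_n=Y_1+(n-1)\,\kappa X_0\qquad(n\ge1)\,.
\end{equation}

A soft $b$ quark gives no comparable terms. Its plus momentum $x_b$ occurs in
a denominator only to the first power, in Eq.~(\ref{vertex}) and in the
crossed seagull. This pole is canceled by the distribution amplitude, which
vanishes linearly in $x_b$ unless the $b$ absorbs an accompanying gluon and
flips its helicity. The crossed seagull produces the $b$ and that gluon with
helicities of the same sign, so the flip is forbidden.

{\it Soft gluons.} A gluon with plus momentum $\omega$ and minus momentum
$q^-$ is formed in a light-front time $1/q^-$. In the double logarithmic
region its angle is larger than those of the partons then present with plus
momentum above $\omega$. It therefore couples to their total color. If that
color is a triplet, the emission probability is
$2a\,d\ln\omega\,d\ln q^-$. If it is a singlet, the gluon decouples.

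Consider first $\omega\ll x$, where real emission is allowed. Such a gluon
does not change $z$. Once formed, it adds the same energy to the final state
and to all later intermediate states, so it leaves the later denominators
unchanged. It rotates the color of the quark, but ${\cal A}$ is a unit matrix
in color. Nor can it radiate gluons with plus momentum above $x$. Its real
and virtual contributions thus cancel. Radiation with $\omega\sim x$ has no
logarithm of $\omega$. Radiation that leaves the $c$ quark with a fraction
much smaller than $x$ is suppressed by a power, by Eq.~(\ref{square}).

For $\omega\gg x$ real emission is forbidden. The virtual gluons multiply the
amplitude by $e^{-aS}$, where $S$ is the area in the $(\ln\omega,\ln q^-)$
plane over which they see a triplet. Before the time $1/p^-\sim x/m^2$ they
see the $b$ quark alone. The $\overline{\rm MS}$ subtraction restricts their
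transverse momentum to $\omega q^-<\mu^2$, so
\begin{equation}
\label{s0}
S_0=\int_x^r\frac{d\omega}{\omega}\,\ln\frac{\mu^2x}{m^2\omega}
=\lambda L-\tfrac12L^2\,.
\end{equation}
This is literally an area when $\lambda>L$. It extends to all $\mu$, because
its $\lambda$ dependence is the large-$z$ Altarelli--Parisi evolution.

Between the times $1/p^-$ and $1/k^-$ the $\bar c$ has plus momentum $y$.
Gluons with $\omega\ll y$ see a singlet. Those with $\omega\gg y$ see a
triplet, whether or not the $b$ is accompanied by the second gluon of
Eq.~(\ref{four}). Every term of that rung therefore acquires the same factor,
with $S=\ln(r/y)\ln(p^-/k^-)$. The same holds for each later rung.

{\it Summation.} Label a line of the ladder by $\rho=\ln(r/y)$ and
$\eta=\ln(rk^-/m^2)$. The mass shell requires $\eta\ge\rho$, and the outgoing
quark has $\rho=\eta=L$. The $n$-rung integral obeys
\begin{equation}
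\label{in}
I_0=1\,,\qquad I_n(\rho,\eta)=a\int_0^\rho d\rho'\int_{\rho'}^\eta d\eta'\,
e^{-a\rho'(\eta-\eta')}\,I_{n-1}(\rho',\eta')\,,
\end{equation}
and the complete amplitude has
\begin{equation}
\label{sum}
(X,Y)=e^{-aS_0}\sum_{n\ge0}(X_n,Y_n)\,I_n(L,L)\,.
\end{equation}
Since $Y_n$ is linear in $n$, we need $f=\sum_nc^nI_n$ and its derivative in
$c$, at $c=1$. The series converges because
$0\le I_n\le(a\rho\eta)^n/(n!)^2$.

Rescale $\rho$ and $\eta$ so that $a=1$. Equation~(\ref{in}) gives
$(\partial_\eta+\rho)\partial_\rho f=cf$, with $f=1$ at $\rho=0$ and
$\partial_\rho f=0$ at $\eta=\rho$. Put $\tau=\eta-\rho$ and
$f=e^{-\rho^2/2-\rho\tau}\sum_ng_n(\rho)\tau^n/n!$. The equation and its
boundary conditions become
\begin{equation}
\label{gn}
g_n'=g_{n+1}+(n+c)\,g_{n-1}\,,\qquad g_{-1}=0\,,\qquad g_n(0)=\delta_{n0}\,,
\end{equation}
which determine all Taylor coefficients of the $g_n$.

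Define polynomials by $h_{-1}=0$, $h_0=1$ and
$sh_n=h_{n+1}+(n+c)h_{n-1}$. Askey and Wimp \cite{aw} showed that they are
orthogonal with respect to the probability density
\begin{equation}
w_c(s)=\frac{1}{\sqrt{2\pi}\,\Gamma(1+c)\,|D_{-c}(is)|^2}\,,
\end{equation}
where $D_{-c}$ is the parabolic cylinder function. Hence
$g_n=\int ds\,w_c\,h_n\,e^{s\rho}$ solves Eq.~(\ref{gn}). Restoring $a$, we
have
\begin{equation}
\label{gc}
e^{t/2}\sum_nc^nI_n(L,L)=G_c(t)\equiv
\int_{-\infty}^\infty ds\,w_c(s)\cosh(s\sqrt t)\,.
\end{equation}
Let $G$ and $\dot G$ denote $G_c$ and $\partial G_c/\partial c$ at $c=1$.
Iterating Eq.~(\ref{gn}), we find that their coefficients of $t^n/(2n)!$, for
$n=0,1,2,\dots$, are
\begin{align}
\label{series}
G:&\quad1,\ 2,\ 10,\ 74,\ 706,\ 8162,\ 110410,\ \dots\nonumber\\
\dot G:&\quad0,\ 1,\ 9,\ 91,\ 1063,\ 14193,\ 213953,\ \dots
\end{align}
The product $e^{-t/2}G$ is the function $g^+$ of Ref.~\cite{bell3}, and
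Eq.~(\ref{gc}) at $c=1$ agrees with the integral given there.

\section{Results \& Discussions}

We insert Eqs.~(\ref{yn}), (\ref{s0}) and (\ref{gc}) into Eq.~(\ref{sum}),
and then use Eq.~(\ref{square}). The result is
\begin{align}
\label{main}
D_H(z,\mu)&\simeq{\cal N}(1-z)^2\,e^{-2a\lambda L}\,\Phi_H(t)\,,\qquad
\Phi_H=X_0^2G^2+{\cal Y}_H^2\,,\\
{\cal Y}_H&=Y_0\,G+W\,(G-e^{t/2})+\kappa X_0\,\dot G\,.\nonumber
\end{align}
The constants $X_0$ and $Y_0$ are given in Eq.~(\ref{born}), and
$W=Y_1-Y_0-\kappa X_0$ is
\begin{equation}
W=(2-\kappa)\,r\quad(H=P,\parallel)\,,\qquad
W=\kappa r/\bar r\quad(H=\perp)\,.
\end{equation}
The bound state enters only through $|R(0)|^2$, so the result holds for the
$2S$ states as well. The functions for $c\to B_c^{(*)}$ follow by exchanging
$m_b$ and $m_c$.

Much of the derivation can be tested against independent calculations. At
${\bf p}=0$ our amplitude is the crossed form of a heavy-to-light form factor
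at large recoil, with spectator mass fraction $r$. The Wilson line is then
replaced by a static quark at rest with respect to the spectator. This limits
the rapidity of the earliest gluons and changes $S_0$ to $L^2/2$, leaving the
rest unchanged. The soft-overlap form factor should thus be proportional to
$e^{-t}{\cal Y}_H$. With $u=\alpha_sL^2/4\pi$, Eq.~(\ref{series}) gives
\begin{align}
e^{-t}{\cal Y}_P={}&2+r+u\left[C_F(1+2r)-\frac{C_A}{2}\right]
+u^2\left[-C_F^2\,\frac{7+10r}{6}+C_FC_A\,\frac{3-2r}{12}\right]\nonumber\\
&+u^3\left[C_F^3\,\frac{29+44r}{90}-C_F^2C_A\,\frac{1-28r}{180}\right]+\cdots.
\end{align}
These are the coefficients in Eqs.~(2.5) and (2.6) of Ref.~\cite{bell2},
where they were confirmed through three loops by a separate method. Since $X$
feeds $Y$, the comparison tests both.

For the transverse state at $r=1/2$ we find
$e^{-t}{\cal Y}_\perp/2=1+u(C_F-C_A/2)+\cdots$. This is the double logarithm
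in the complete one-loop vector form factor for $B_c\to J/\psi$, Eq.~(22) of
Ref.~\cite{qsy}. Half of it comes from the crossed seagull, which the
pseudoscalar state does not test. The longitudinal state differs from the
pseudoscalar only in the sign of the $b$ mass term in $B_0$, and every rung
passes that term on unchanged. The leading-power formulas of Ref.~\cite{qsy}
do not test it separately, because the leading terms cancel in the
longitudinal amplitude.

Expanding Eq.~(\ref{main}) gives the endpoint behavior of the NLO functions
in analytic form,
\begin{equation}
\label{nlo}
\frac{D_H}{D_H^{(0)}}=1+K_H^{(1)}+\cdots,\qquad
K_H^{(1)}=aL^2\left[2+\frac{Y_0(W+\kappa X_0)}{X_0^2+Y_0^2}\right]-2a\lambda L\,.
\end{equation}
Soft gluons account for one unit in the bracket, and the soft quark for the
remainder. For $m_b=4.9$~GeV and $m_c=1.5$~GeV, the masses used in
Ref.~\cite{cheung}, the ratio $\Phi_H(t)/\Phi_H(0)$ is
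\begin{align}
P:&\quad1+2.118\,t+2.016\,t^2+\cdots,\nonumber\\
\parallel:&\quad1+2.131\,t+2.037\,t^2+\cdots,\\
\perp:&\quad1+1.935\,t+1.723\,t^2+\cdots.\nonumber
\end{align}
The $t^2$ terms are the leading endpoint logarithms of the next order, which
has not been calculated. Table~\ref{table1} compares the sum with its NLO
truncation. At $1-z\simeq0.01$ the truncation misses a quarter of $\Phi_P$.

With $K_H=e^{-2a\lambda L}\Phi_H(t)/\Phi_H(0)$, the sum can be joined to the
functions of Ref.~\cite{nlo} without double counting:
\begin{equation}
\label{match}
D_H=D_H^{\rm NLO}+\theta(L)\,D_H^{(0)}\left[K_H-1-K_H^{(1)}\right].
\end{equation}
Here $D_H^{(0)}$ is the complete lowest order function, and the polarizations
are to be summed for the $B_c^*$. Equation~(\ref{match}) replaces the initial
condition used in Ref.~\cite{cheung}. It is correct at NLO for all $z$, and
contains the leading endpoint logarithms of every order.

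We now turn to hadron colliders. If $d\hat\sigma_{\bar b}/dp_T$ falls locally
as $p_T^{-N}$, Eq.~(\ref{fact}) multiplies it by $\int dz\,z^{N-1}D_H$. For
$rN\gg1$ this integral sets $1-z\sim1/N$ inside the logarithms. The $B_c^*$
and the $2S$ states cascade to the ground state, so the $1S$ and $2S$ states
together give
\begin{equation}
\label{rate}
\frac{d\sigma_{B_c}}{dp_T}\simeq\frac{d\hat\sigma_{\bar b}}{dp_T}\,
\frac{2{\cal N}_{1S}}{N^3}
\left(1+\frac{|R_{2S}(0)|^2}{|R_{1S}(0)|^2}\right)
e^{-2a\lambda L}\left(\Phi_P+\Phi_\parallel+2\Phi_\perp\right),
\end{equation}
now with $L=\ln(rN)$. The ratio of the direct $B_c^*$ and $B_c$ rates is
$(\Phi_\parallel+2\Phi_\perp)/\Phi_P$, and the longitudinal fraction of the
$B_c^*$ is $\Phi_\parallel/(\Phi_\parallel+2\Phi_\perp)$. The wave function
and the factorization scale cancel in both, and the parton distributions
enter only through $N$. The first ratio falls from $2.25$ at $t=0$ to $2.07$
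at $t=1$, although the separate functions $\Phi_H$ grow by a factor of six or
seven.

These results have several limits. The fragmenting quark has a virtuality of
order $m^2/(1-z)$, so Eq.~(\ref{fact}) requires $p_T^2\gg m^2/(1-z)$. Single
logarithms, including those from the running of $\alpha_s$, are not summed,
and they may be sizable over the range of Table~\ref{table1}. The derivation
identifies the logarithmic regions by power counting, as is usual at this
accuracy, and is not a proof of all-order factorization. The comparisons
above test the virtual amplitude, but not the cancellation of real radiation,
and we have not compared Eq.~(\ref{nlo}) with the numerical results of
Ref.~\cite{nlo}. Finally, a spectrum with $N\simeq5$ or $6$ has $rN\simeq1$.
Equation~(\ref{rate}) does not apply there, and Eq.~(\ref{match}) should
change the inclusive NLO rate very little. The new terms matter for much
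steeper spectra and for measurements that select $z\gtrsim0.95$.

\section{Conclusions}

We have summed the double logarithms that correct the $(1-z)^2$ behavior of
$\bar b$ fragmentation into $S$-wave $B_c$ mesons. The fragmentation function
near $z=1$ is a Sudakov factor times the sum of the squares of two
amplitudes, each built from a ladder of soft charm quarks.
Equation~(\ref{main}) gives it in closed form for the $B_c$ and for each
polarization of the $B_c^*$. This fixes the leading endpoint term at NLO
analytically, and at all higher orders as well. Equations~(\ref{match}) and
(\ref{rate}) carry these terms into the production rates of the $1S$ and $2S$
states at hadron colliders.

\begin{table}
\caption{\label{table1}
The factors $\Phi_H(t)/\Phi_H(0)$ from the series (\ref{series}), for
$m_b=4.9$~GeV and $m_c=1.5$~GeV. They are to be multiplied by the common
factor $e^{-2a\lambda L}$. The second column converts $t$ to $1-z$ for
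$\alpha_s=0.25$. The last column is
$(\Phi_\parallel+2\Phi_\perp)/\Phi_P$.}
\begin{ruledtabular}
\begin{tabular}{cc|cccc|c}
$t$ & $1-z$ & $P$ (NLO) & $P$ & $\parallel$ & $\perp$ & $B_c^*/B_c$\\
\hline
0    & --    & 1    & 1    & 1    & 1    & 2.25\\
0.1  & 0.059 & 1.21 & 1.23 & 1.23 & 1.21 & 2.22\\
0.25 & 0.027 & 1.53 & 1.68 & 1.68 & 1.61 & 2.19\\
0.5  & 0.011 & 2.06 & 2.74 & 2.76 & 2.54 & 2.14\\
1    & 0.003 & 3.12 & 6.96 & 7.02 & 6.12 & 2.07
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
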